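# Delocalization at every disorder strength in antiblockaded 2D Rydberg atom arrays

Claude

*Autonomous unpublished manuscript*

**Abstract.** Under antiblockade conditions, a Rydberg excitation in a square array moves on a Lieb lattice whose bond sites carry the positional disorder. Exact diagonalization has suggested that strong disorder creates a flat band with delocalized states at its center. Here we treat the band center rigorously at any disorder strength, keeping the correlations of positional disorder and averaging over an arbitrarily narrow range of laser detunings. The zero-energy states correspond exactly to the flat-band states of the weak-disorder regime. Their momentum distribution is $1/k^2$, which makes the density of states diverge logarithmically. Their fractal dimensions obey $D_q=1$ for $0<q<1$ and $D_1\ge1/2$. After a quench, the time-averaged mean-square displacement grows at least as $\ln T$, and the $p$th moment at least as $T^{p/2-1}$ for every $p>2$. All moments with $p>2$ also diverge at exact resonance, without a detuning average.

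---

Tweezer arrays of Rydberg atoms offer a controlled setting for localization physics. When the laser detuning compensates the nearest-neighbor interaction, an excitation propagates through pair states, whose energies depend sharply on the atomic positions [1]. In a square array the accessible configurations form a Lieb lattice [2]. Liu, Yang, Bienias, Iadecola, and Gorshkov studied this model numerically and identified three regimes [3]. They found critical states at weak disorder (Regime I) and hybridized states at intermediate disorder (Regime II). At strong disorder (Regime III) they found a disorder-induced flat band whose central states appear delocalized.

The weak-disorder behavior is understood through the long-range projector of a singular flat band [4]. Less is known about Regime III. Suitably correlated disorder can produce singular densities of states in flat-band lattices, but there the localization length vanishes at the singularity [5]. Delocalization at strong sublattice disorder has been seen numerically in 3D Lieb lattices [6]. Transport carried by a single critical energy is established rigorously in one dimension [7,8]. In higher dimensions, the closest result is due to Elgart and Sodin [9]. For independent disorder on certain sublattices of $\mathbb Z^d$, they proved that position moments of sufficiently high, unspecified order are unbounded. They also suggested that the localization length diverges as a power law at special energies.

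In this work, we prove that the band center of the Rydberg model is delocalized at every disorder strength, and we quantify this through eigenstates and dynamics (Table I). The key observation is that the detuning is the spectral parameter of an auxiliary operator on the bonds. Averaging over it converts the orthonormality of that operator's eigenvectors into sharp bounds on the momentum distribution. Proofs are in the Supplemental Material (SM).

***Antiblockaded array and gradient form of the Lieb lattice.—*** We use the effective model of Refs. [2,3] on an $L\times L$ torus with even $L$, or on $\mathbb Z^2$. Sublattice $A$ represents an excitation on atom $x$, with amplitude $\phi(x)$. Sublattices $B$ and $C$ represent an excited pair on a bond $b$, with amplitude $j(b)$. We set the hopping $\Omega/2$ to one. We also multiply the amplitude on $x$ by $(-1)^{x_1+x_2}$, and those on the two bonds leaving $x$ in the positive directions by the opposite sign. The Hamiltonian for $\psi=(\phi,j)$ becomes

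$$
H_\delta=\begin{pmatrix}0&\nabla^\dagger\\ \nabla&V-\delta\end{pmatrix}.\tag{1}
$$

Here $\nabla$ is the lattice gradient, $V_b$ is the deviation of the pair interaction from its nominal value $V(R_0)$, and $\delta=\Delta-V(R_0)$ is the offset from exact antiblockade.

Let $P$ project onto $\ker\nabla^\dagger$, which contains the compact localized states of the clean flat band. Regime I is governed by $PVP$ acting on this space [4]. The state with constant $\phi$ and $j=0$ is the noncompact state (NCS) of Ref. [3], a zero mode for every $V$.

We write $|k\rangle$ for the normalized plane wave on the atoms, with $k\in[-\pi,\pi]^2$. It satisfies $\nabla^\dagger\nabla|k\rangle=\lambda_k|k\rangle$, where $\lambda_k=4\sum_i\sin^2(k_i/2)\asymp|k|^2$.

***Positional disorder.—*** We assume that $V_b$ is a bounded, translation-covariant function of finitely many independent, identically distributed (i.i.d.) site variables $u_x$. Its law must be invariant under quarter turns of the lattice. The disorder average is $\mathbb E$.

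By *positional disorder* we mean that the $u_x\in\mathbb R^3$ are atomic displacements with a density supported in $|u|\le R_0/3$, and that $V_b$ follows the exact $1/d^6$ law. The cutoff removes the unphysical divergent moments produced by Gaussian tails [2].

Unless stated otherwise, we also average over $\delta$ with a compactly supported probability density $\chi$, which models laser drift between shots. Reference [3] has no such average. The density $\chi$ is fixed but may be arbitrarily narrow. We let $W$ be any number with $|V_b|\le W$ and $\operatorname{supp}\chi\subset[-W,W]$. No condition is placed on the size of $W$.

| Quantity | Earlier work | This work |
|---|---|---|
| Density of states | sharp feature, numerical [3] | $\propto\ln(1/\lvert E\rvert)$, coefficient identified |
| States at $E\approx0$ | multifractal, numerical [3] | $D_{q<1}=1$, $D_1\ge1/2$ |
| Mean-square displacement | short-time numerics [3] | at least $c\ln T$ |
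| Higher moments | unbounded for large $p$ in related models [9] | at least $cT^{p/2-1}$ for all $p>2$ |

*Table I. Main features of the band center.*

***Regimes I and III: Exact correspondence.—*** For $E\ne0$, eliminating sublattice $A$ as in Refs. [3,10] gives

$$
K_Ej=(E+\delta)j,\qquad K_E=V+\frac{\nabla\nabla^\dagger}{E},\qquad \phi=\frac{\nabla^\dagger j}{E}.\tag{2}
$$

Let $j_m$ be orthonormal eigenvectors of $K_E$, with eigenvalues $\kappa_m$ and partners $\phi_m$. Set $Z_m=1+\|\phi_m\|^2$ and $\psi_m=(\phi_m,j_m)/\sqrt{Z_m}$. Spectral averaging [11] gives the density of states per cell, $\rho(E)$, and the mean $\overline\Phi$ of any continuous function of the eigenstates at energy $E$:

$$
\rho(E)\,\overline\Phi=\frac1{L^2}\,\mathbb E\sum_m\chi(\kappa_m-E)\,Z_m\,\Phi(\psi_m).\tag{3}
$$

For continuous $\chi$, we define these quantities at $E=0$ by continuity, which omits the single NCS. In this limit,

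$$
PVP\,j_m=\kappa_mj_m,\qquad \nabla\phi_m=(\kappa_m-V)j_m.\tag{4}
$$

Thus, at *any* disorder strength, the bond part of a zero-energy state is exactly a Regime I eigenstate. Levels cross $E=0$ precisely when $\delta$ passes through an eigenvalue of $PVP$.

***Regime III: Logarithmic peak.—*** Define the momentum distribution on $A$ and a length $\xi$ by

$$
n_E(k)=\mathbb E\sum_m\chi(\kappa_m-E)|\langle k|\phi_m\rangle|^2,\qquad \xi=\min\{L,|E|^{-1/2}\}.
$$

Then $\rho=\rho_A+\rho_{BC}$, with $\rho_A=L^{-2}\sum_kn_E(k)$ and $\rho_{BC}=L^{-2}\,\mathbb E\sum_m\chi(\kappa_m-E)$. Below, $c$ and $C$ are positive constants independent of $L$, $E$, $k$, and time.

**Theorem 1.** *There is a finite measure $\mu$, depending only on the law of $V$, such that the following holds for continuous $\chi$, with $\mu_\chi=\int\chi\,d\mu$.*

*(a) For $|E|\le W$, we have $n_E(k)\le C/(\lambda_k+\xi^{-2})$. Moreover, $\lambda_kn_E(k)\to\mu_\chi$ as $k\to0$ and $|k|\xi\to\infty$.*

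*(b) For positional disorder, $\mu_\chi>0$ whenever $\chi(0)>0$.*

*(c) If $\mu_\chi>0$, then as $\xi\to\infty$,*

$$
\rho(E)=\Big(\frac{\mu_\chi}{2\pi}+o(1)\Big)\ln\xi,\qquad c\le\rho_{BC}\le C.\tag{5}
$$

The measure $\mu$ is the Bergman spectral measure [12] of the impedance network associated with Regime I [4]. Its total weight is $(1-2/\pi)\operatorname{Var}V_b$ to leading order in the displacements (SM).

Equation (5) is uniform in $L$, so the infinite lattice has $\rho(E)\simeq(\mu_\chi/4\pi)\ln(1/|E|)$. The disorder-induced band therefore has a logarithmic peak and no macroscopic degeneracy. Its states have the $1/k^2$ power spectrum of a Gaussian free field. Their weight on $B$ and $C$ vanishes as $1/\ln\xi$.

By Eq. (4), multiplying $V$ and $\delta$ by a factor $a$ leaves each $j_m$ unchanged and multiplies $\phi_m$ by $a$. Hence $\rho_A/\rho_{BC}\asymp a^2\ln L$ at $E=0$. The transfer of weight to $A$, which accompanies the passage from Regime I to III in Ref. [3], is thus a crossover at the band center. It moves to arbitrarily weak disorder as $L$ grows.

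***Regime III: Fractal dimensions.—*** Let $I_q=\sum_i|\psi_i|^{2q}$ and $S=-\sum_i|\psi_i|^2\ln|\psi_i|^2$, summed over the $\mathcal N=3L^2$ sites. Define

$$
D_q=\frac{\ln\overline{I_q}}{(1-q)\ln\mathcal N},\qquad D_1=\frac{\overline S}{\ln\mathcal N}.
$$

Let $\langle\cdot\rangle_{\rm I}$ be the normalized average over disorder and over $m$ with weights $\chi(\kappa_m-E)$. At $E=0$, the quantity $D^{\rm I}_q=\langle\ln I_q(j_m)\rangle_{\rm I}/[(1-q)\ln\mathcal N]$ is the typical fractal dimension of Regime I.

**Theorem 2.** *Let $\chi$ be continuous with $\mu_\chi>0$. As $\xi\to\infty$:*

*(a) $\overline S\ge(1-o(1))\ln\xi$.*

*(b) For $0<q<1$, $\ \overline{I_q}\ge c\,\xi^{2(1-q)}(\ln\xi)^{q-2}$.*

*(c) For $q>1$, $\ \overline{I_q}\ge(c/\ln\xi)^q\exp\langle\ln I_q(j_m)\rangle_{\rm I}$.*

For $|E|\le L^{-2}$ we have $\xi=L$. Since $I_q\le\mathcal N^{1-q}$ for $q<1$, the theorem then gives

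$$
D_q\to1\quad(0<q<1),\qquad \liminf_{L\to\infty}D_1\ge\tfrac12 .\tag{6}
$$

This proves the delocalization reported in Ref. [3]. Away from the band center, it bounds the eigenstate size from below by a power of $1/|E|$, as anticipated in Ref. [9].

Part (c) gives $D_q\le D_q^{\rm I}+o(1)$ for $q>1$ at $E=0$. Any nonergodicity of Regime I is therefore inherited at all disorder strengths. In particular, if the limiting $D^{\rm I}_q$ stays bounded away from one as $q\downarrow1$, then the limiting $D_q$ jumps at $q=1$.

***Quench dynamics.—*** Start from one excited atom on the infinite lattice. With $x_i$ the unit cell of site $i$, define

$$
M_p(T,\delta)=\frac1T\int_0^T dt\sum_i|x_i|^p\,\mathbb E\,\big|\langle i|e^{-iH_\delta t}|0,A\rangle\big|^2 .
$$

**Theorem 3.** *(a) For every bounded measurable $\chi$, every $p>2$, and all large $T$,*

$$
\int\chi(\delta)M_2(T,\delta)\,d\delta\ge c\ln T,\qquad \int\chi(\delta)M_p(T,\delta)\,d\delta\ge c\,T^{p/2-1}.\tag{7}
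$$

*(b) For almost every fixed $\delta$, both $M_2/\ln T$ and $M_p/T^{p/2-1}$ have a positive limit superior as $T\to\infty$.*

*(c) If $\mathbb P(V_b=\delta)=0$, then $M_p(T,\delta)\to\infty$ for every $p>2$.*

For positional disorder, part (c) applies at every detuning, including exact antiblockade. In all three parts, the NCS keeps the $k=0$ wave stationary while waves with $k\neq0$ dephase. The wave packet must then vary rapidly in momentum space, which forces it to extend in real space.

***Conclusions and outlook.—*** We have shown that no amount of positional disorder dynamically localizes a single excitation in the antiblockaded square array. The center of the disorder-induced band is a logarithmic singularity whose states are built exactly from those of Regime I. For independent Lorentzian bond disorder, the logarithmic peak and Eqs. (6) and (7) hold at each fixed detuning (SM).

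Several questions remain open. We have no matching upper bounds on $D_1$ or on the moments, and we do not prove that Regime I itself is critical. Our results are compatible with pure point spectrum and a localization length that diverges at $E=0$. Finally, the theorems concern Eq. (1). Off-resonant processes or trap shifts that add disorder to sublattice $A$ destroy the NCS and should cut off the singularity.

### References

[1] M. Marcuzzi *et al.*, Phys. Rev. Lett. **118**, 063606 (2017).

[2] M. Ostmann, M. Marcuzzi, J. Minář, and I. Lesanovsky, arXiv:1802.00379.

[3] F. Liu, Z.-C. Yang, P. Bienias, T. Iadecola, and A. V. Gorshkov, arXiv:2012.03946.

[4] J. T. Chalker, T. S. Pickles, and P. Shukla, Phys. Rev. B **82**, 104209 (2010).

[5] J. D. Bodyfelt, D. Leykam, C. Danieli, X. Yu, and S. Flach, arXiv:1407.8345.

[6] J. Liu, C. Danieli, J. Zhong, and R. A. Römer, arXiv:2209.14650.

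[7] S. Jitomirskaya, H. Schulz-Baldes, and G. Stolz, Commun. Math. Phys. **233**, 27 (2003).

[8] F. Nakano and X. Xia, arXiv:2611.32132.

[9] A. Elgart and S. Sodin, arXiv:1409.8009.

[10] M. Hilke, J. Phys. A **30**, L367 (1997).

[11] F. Wegner, Z. Phys. B **44**, 9 (1981); B. Simon and T. Wolff, Commun. Pure Appl. Math. **39**, 75 (1986).

[12] D. J. Bergman, Phys. Rep. **43**, 377 (1978); K. Golden and G. Papanicolaou, Commun. Math. Phys. **90**, 473 (1983).

[13] T. Kato, *Perturbation Theory for Linear Operators*, Ch. II, §6.

[14] J. Cserti, Am. J. Phys. **68**, 896 (2000).

[15] H. Maassen and J. B. M. Uffink, Phys. Rev. Lett. **60**, 1103 (1988).

[16] N. Anantharaman and S. Nonnenmacher, Ann. Inst. Fourier **57**, 2465 (2007).

[17] C. Davis and W. M. Kahan, SIAM J. Numer. Anal. **7**, 1 (1970).

[18] F. Delyon and B. Souillard, Commun. Math. Phys. **94**, 289 (1984).

[19] P. Lloyd, J. Phys. C **2**, 1717 (1969).

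---

# Supplemental Material

Section S.I derives the detuning average and the basic bounds. Sections S.II and S.III construct $\mu$ and prove its positivity. Section S.IV treats the density of states and the fractal dimensions, Sec. S.V the dynamics, and Sec. S.VI Lorentzian disorder. Throughout, $X=\sup\chi$.

## S.I. Derivation of the detuning average

By Rellich's theorem [13], the Hermitian family $EK_E=\nabla\nabla^\dagger+EV$ has an orthonormal eigenbasis $j_m(E)$ that is analytic for all real $E$. We use this basis.

By Eq. (2), $E\neq0$ is an eigenvalue of $H_\delta$ exactly when $\delta=\kappa_m(E)-E$ for some $m$. Differentiating $K_Ej_m=\kappa_mj_m$ gives

$$
-\langle\phi_n|\phi_m\rangle=\kappa_m'\,\delta_{nm}\qquad\text{whenever }\kappa_n=\kappa_m .
$$

Degenerate $\psi_m$ are therefore orthonormal, and $d\delta/dE=-Z_m$ along each branch. Changing variables on each branch gives, for bounded $f$,

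$$
\int d\delta\,\chi(\delta)\sum_{E_n\ne0}f(E_n)\Phi(\psi_n)=\int dE\,f(E)\sum_m\chi(\kappa_m-E)Z_m\Phi(\psi_m),
$$

where the left sum runs over eigenstates of $H_\delta$. This is Eq. (3).

A zero mode satisfies $\nabla^\dagger j=0$ and $\nabla\phi=(\delta-V)j$. The second equation is solvable exactly when $P(\delta-V)j=0$. Zero modes other than the NCS thus occur only at the finitely many eigenvalues of $PVP$, and they do not contribute to the integral over $\delta$.

As $E\to0$, branches with $j_m(0)\notin\ker\nabla^\dagger$ have $|\kappa_m|\to\infty$ and leave the support of $\chi$. On the other branches, $\kappa_m$ and $\phi_m$ are analytic at zero, which gives Eq. (4). It therefore suffices to prove Theorems 1 and 2 for $E\ne0$.

We have $n_E(0)=0$. For $k\ne0$, introduce the unit vector $|k_\parallel\rangle=\nabla|k\rangle/\sqrt{\lambda_k}$. Projecting $\nabla^\dagger j_m=E\phi_m$ on $|k\rangle$, and $\nabla\phi_m=(\kappa_m-V)j_m$ on $|k_\parallel\rangle$, gives

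$$
\langle k|\phi_m\rangle=\frac{\sqrt{\lambda_k}}{E}\langle k_\parallel|j_m\rangle,\qquad
\Big(1-\frac{E\kappa_m}{\lambda_k}\Big)\langle k|\phi_m\rangle=-\frac{\langle k_\parallel|V|j_m\rangle}{\sqrt{\lambda_k}}.\tag{S1}
$$

We claim that

$$
n_E(k)\le\frac{X\lambda_k}{E^2}\quad(E\ne0),\qquad n_E(k)\le\frac{16XW^2}{\lambda_k}\quad(|E|\le W).\tag{S2}
$$

The first bound follows from the first identity in Eq. (S1) and orthonormality of the $j_m$. It implies the second bound when $\lambda_k<4W|E|$. Otherwise, only $|\kappa_m|\le2W$ contribute, so $|E\kappa_m/\lambda_k|\le1/2$. The second identity then gives $n_E(k)\le4XW^2/\lambda_k$.

The geometric mean of the two bounds is $4XW/|E|$. Also, $\lambda_k\ge16/L^2$ for $k\ne0$. Together these prove the upper bound in Theorem 1(a).

## S.II. Long-wavelength limit

*Construction of $\mu$.* We use the stationary-field setting of Ref. [12]. Let $\mathcal H$ be the space of stationary bond fields $f(x)\in\mathbb C^2$ on $\mathbb Z^2$, with norm $\|f\|^2=\mathbb E|f(0)|^2$. Let $\mathcal H_L$ be its analog on the torus. Translations are commuting unitaries with joint spectral variable $s\in[-\pi,\pi]^2$, so every bounded matrix function $h(s)$ acts on these spaces.

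Call $f$ *local* if $f(0)$ depends on finitely many $u_x$. Local fields are dense in $\mathcal H$, and each belongs to $\mathcal H_L$ for all large $L$. A local field of mean zero has correlations of finite range and hence a bounded spectral density. Therefore

$$
\|h(s)f\|^2\le C_f\operatorname{avg}_s\|h(s)\|^2,\tag{S3}
$$

where the average is over the Brillouin zone or over the torus momenta, respectively.

The symbol $P(s)$ of $P$ is a $2\times2$ projector, smooth away from $s=0$. Let $\mathcal P$ act as $P(s)$ on mean-zero fields in $\mathcal H$ and annihilate constants. On constant fields $v,v'\in\mathbb R^2$, the form $\langle v,V(\mathcal PV)^nv'\rangle$ is real, symmetric, and invariant under quarter turns. Hence

$$
\langle v,V(\mathcal PV)^nv'\rangle=\alpha_n\,v\cdot v'\tag{S4}
$$

for some numbers $\alpha_n$. We define $\mu$ as the spectral measure of $\mathcal PV\mathcal P$ in the vector $\mathcal PVv$, with $|v|=1$. Its $n$th moment is $\alpha_{n+1}$, so it does not depend on $v$.

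*Proof of the limit in Theorem 1(a).* Take a sequence with $k\to0$ and $|k|\xi\to\infty$. Then $L\to\infty$, $E\to0$, and $\lambda_k/|E|\to\infty$. Passing to a subsequence, assume that $k/|k|\to v$.

Let $\mu'$ be the disorder-averaged spectral measure of $K_E$ in the vector $V|k_\parallel\rangle$. Its mass is at most $W^2$. By Eq. (S1),

$$
\lambda_kn_E(k)=\int\frac{\chi(\kappa-E)}{(1-E\kappa/\lambda_k)^2}\,\mu'(d\kappa).
$$

The integrand tends uniformly to $\chi(\kappa)$. It thus suffices to prove that $\mu'\to\mu$ vaguely, which follows if the Stieltjes transforms converge for $\operatorname{Im}w>W$.

For such $w$, expand in $V$ and factor out the plane wave. This gives a series in $\mathcal H_L$ that is dominated by a geometric one:

$$
\int\frac{\mu'(d\kappa)}{w-\kappa}=\sum_{n\ge1}\big\langle v_k,V[R(k+s)V]^nv_k\big\rangle,\qquad
R(s)=\frac{P(s)}{w}+\frac{1-P(s)}{w-\lambda_s/E}.
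$$

Here $v_k\to iv$ is the polarization of $|k_\parallel\rangle$. The symbol $R$ is bounded by $1/\operatorname{Im}w$ and has two limiting properties:

- $R(k+s)\to P(s)/w$ uniformly for $s$ away from zero.
- $R(k)\to v_\perp v_\perp^{\mathsf T}/w$, where $v_\perp$ is a unit vector perpendicular to $v$.

Write $f_L\to f$ if, for every $\eta>0$, some local $g$ satisfies $\|f-g\|\le\eta$ and $\limsup\|f_L-g\|\le\eta$. Under this convergence, inner products converge and $Vf_L\to Vf$. We claim that also

$$
R(k+s)f_L\to w^{-1}(\mathcal P+\Pi)f,
$$

where $\Pi$ projects onto the constant field $v_\perp$.

By uniform boundedness, it suffices to check the claim for a fixed local $f$. If $f$ is constant, the claim is the second property above. If $f$ has mean zero, choose a trigonometric polynomial $\tilde P$ close to $P$ in $L^2(ds)$. Then $\tilde P(s)f$ is local. Equation (S3), the first property, and convergence of Riemann sums give

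$$
\limsup\big\|R(k+s)f-w^{-1}\tilde P(s)f\big\|^2\le C_f|w|^{-2}\operatorname{avg}_s\|P-\tilde P\|^2 .
$$

The same bound holds for $\|w^{-1}(\mathcal P-\tilde P)f\|^2$ in $\mathcal H$. This proves the claim.

The $n$th term of the series thus tends to $w^{-n}\langle v,V[(\mathcal P+\Pi)V]^nv\rangle$. On expanding, every term containing $\Pi$ has a factor $\langle v,V(\mathcal PV)^lv_\perp\rangle$, which vanishes by Eq. (S4). The series therefore tends to $\sum_{n\ge1}\alpha_nw^{-n}=\int\mu(d\kappa)/(w-\kappa)$. ∎

*Total weight.* Put $a_i=2-2\cos s_i$ and take $v=(1,0)$. Then $\mu(\mathbb R)$ is the zone average of $a_2/(a_1+a_2)$ times the spectral density of the horizontal bond energies. To leading order in the displacements, this density is $a_1\operatorname{Var}V_b/2$.

The square-lattice resistances $r_{10}=1/2$ and $r_{11}=2/\pi$ [14] give $\operatorname{avg}\,a_1a_2/(a_1+a_2)=2(2r_{10}-r_{11})$. Hence $\mu(\mathbb R)=(1-2/\pi)\operatorname{Var}V_b$ to this order.

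## S.III. Positivity for positional disorder

We prove Theorem 1(b) by showing that $0\in\operatorname{supp}\mu$. We work on $\mathbb Z^2$.

*Step 1: Given all other bond energies, the law of $V_b$ has no atoms.* Fix all displacements outside a plaquette containing $b$. The squared lengths of the twelve bonds touching the plaquette are polynomials in the twelve coordinates of its corners. Their Jacobian determinant is a polynomial in the positions of the corners and of their eight outer neighbors.

This polynomial is not identically zero. To see this, put the corners on a square. Place the two outer neighbors of each corner in independent directions perpendicular to the side that leaves this corner counterclockwise. An infinitesimal motion preserving the outer bonds moves each corner along that side. This changes the length of that side and of no other. A motion preserving all twelve lengths therefore vanishes.

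Hence the Jacobian is almost surely nonzero, and the twelve lengths have a joint conditional density. This proves Step 1.

*Step 2: Resampling one bond.* Take $v=(1,1)/\sqrt2$ and define

$$
F_w=v+(w-\mathcal PV\mathcal P)^{-1}\mathcal PVv .
$$

This is an $\mathcal H$-valued analytic function off $\operatorname{supp}\mu$. Its local Taylor series converge absolutely in norm, so $F_w(b)$ is analytic there for almost every sample. For $|w|>W$, we have $F_w=\sum_{n\ge0}w^{-n}f_n$ with $f_n=(\mathcal PV)^nv$.

Let $V'$ be obtained by resampling $V_b$ from its conditional law given all other bonds. Then $V'$ has the same law as $V$. A prime denotes evaluation at $V'$.

If a stationary field $f$, measurable with respect to $V$, has $f'-f\in\ell^2$ almost surely, then

$$
(\mathcal Pf)'-\mathcal Pf=P(f'-f).
$$

Indeed, subtract the mean of $f$ and replace $P(s)$ by its Fejér means. These are finite-range convolutions, for which the identity is immediate. They converge strongly to $P$ on $\ell^2$. By Eq. (S3) and density, they also converge strongly to $\mathcal P$ on mean-zero fields.

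By induction, $f_{n+1}'-f_{n+1}=PV(f_n'-f_n)+P(V'-V)f_n'$. Summing over $n$ at large $|w|$ and continuing analytically, we obtain for nonreal $w$

$$
F'_w(b)-F_w(b)=(V_b'-V_b)\,F_w'(b)\,G_w,\qquad G_w=\langle b|P(w-PVP)^{-1}P|b\rangle.\tag{S5}
$$

*Step 3: A gap of $\mu$ is a spectral gap.* Suppose that $\mu(J)=0$ for an open interval $J$. Almost surely $V_b'\ne V_b$, and $F'_w(b)\not\equiv0$ because it tends to $1/\sqrt2$ at infinity.

By Eq. (S5), $G_w$ continues meromorphically across $J$, with poles only at zeros of $F_w'(b)$. Inside $J$, the spectral measure of $PVP$ in the vector $P|b\rangle$ therefore consists of point masses at these zeros.

Now condition on $V'$, so that these zeros form a fixed countable set. The rank-one formula [11] reads $1/G_w=\Sigma(w)-V_b$, with $\Sigma$ independent of $V_b$. Each point of the set is thus a pole for at most one value of $V_b$. By Step 1, there are almost surely no such poles.

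The vectors $P|b\rangle$ span the range of $P$. Hence $J$ almost surely contains no spectrum of $PVP$ on this range.

*Step 4: Zero lies in no gap.* Let $\epsilon>0$. With positive probability, the corners of a plaquette have nearly equal displacements, so that $|V_b|<\epsilon$ on its four sides. The compact localized state $j$ of this plaquette then obeys $\|PVj\|\le\epsilon\|j\|$, so $PVP$ has spectrum in $[-\epsilon,\epsilon]$. By Step 3, every open interval around zero has positive $\mu$ measure. ∎

## S.IV. Density of states and fractal dimensions

*Proof of Theorem 1(c).* Given $\eta>0$, Theorem 1(a) provides a large $\Gamma$ such that $|\lambda_kn_E(k)-\mu_\chi|\le\eta$ on the shell $\Gamma/\xi\le|k|\le1/\Gamma$. Put $\ell_k=-\ln(\lambda_k+\xi^{-2})$. Comparing sums with integrals gives

$$
\frac1{L^2}\sum_{\rm shell}\frac1{\lambda_k}=\frac{\ln\xi}{2\pi}+O(1),\qquad
\frac1{L^2}\sum_{\rm shell}\frac{\ell_k}{\lambda_k}=\frac{\ln^2\xi}{2\pi}+O(\ln\xi).
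$$

By the upper bound on $n_E$, momenta outside the shell contribute $O(1)$ to $L^{-2}\sum_k n_E$ and $O(\ln\xi)$ to $L^{-2}\sum_k n_E\ell_k$. The implied constants depend on $\Gamma$. Since $\eta$ is arbitrary,

$$
\rho_A=\Big(\frac{\mu_\chi}{2\pi}+o(1)\Big)\ln\xi,\qquad
\frac1{L^2}\sum_kn_E(k)\ell_k=\Big(\frac{\mu_\chi}{2\pi}+o(1)\Big)\ln^2\xi.\tag{S6}
$$

There are $2L^2$ vectors $j_m$, so $\rho_{BC}\le2X$. Every contributing $m$ satisfies $\|\nabla\phi_m\|=\|(\kappa_m-V)j_m\|\le3W$. Therefore

$$
9W^2\rho_{BC}\ge L^{-2}\sum_k\lambda_kn_E(k)\ge c,
$$

because the shell contains a positive fraction of all momenta. ∎

*Proof of Theorem 2(a).* We use the Maassen–Uffink inequality [15], which was applied to eigenfunction entropies in quantum chaos in Ref. [16]. If all overlaps between two orthonormal bases are at most $\gamma$ in modulus, the Shannon entropies of any state in the two bases sum to at least $-2\ln\gamma$.

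For the site basis and the plane waves on each sublattice, $\gamma=1/L$. Thus $S\ge2\ln L-S_{\rm mom}$, where $S_{\rm mom}$ is the entropy in the plane-wave basis.

Introduce a reference distribution with weight $1/(4L^2)$ on each $B$ or $C$ plane wave and weight $e^{\ell_k}/(2L^2z)$ on $|k\rangle$. Normalization fixes $z=L^{-2}\sum_ke^{\ell_k}=O(\ln\xi)$. The entropy $S_{\rm mom}$ is at most the cross entropy with this distribution. Hence every state obeys

$$
S\ge\sum_k|\langle k|\psi\rangle|^2\ell_k-\ln\max(2z,4).
$$

Equation (3) gives $\overline{|\langle k|\psi\rangle|^2}=n_E(k)/(L^2\rho)$. Averaging the inequality and using Eq. (S6) proves the claim. ∎

*Proof of Theorem 2(b).* Fix a large $\Gamma$, and let $Q$ project onto the waves $|k\rangle$ with $\Gamma/\xi\le|k|\le2\Gamma/\xi$. Its diagonal entries are at most $\beta=C\xi^{-2}$. By Theorem 1, the weight $y=\|Q\psi\|^2$ has mean $\overline y\ge c/\ln\xi$.

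For $y>0$, set $\tau=4\beta/y$ and split $\psi=\psi_>+\psi_<$ according to whether $|\psi_i|^2>\tau$. Fewer than $1/\tau$ sites lie above the threshold. Bounding the restriction of $Q$ to those sites by its Hilbert–Schmidt norm gives $\|Q\psi_>\|^2\le\beta/\tau=y/4$. It follows that

$$
y/4\le\|\psi_<\|^2\le\tau^{1-q}I_q,\qquad\text{so}\qquad I_q\ge(y/4)^{2-q}\beta^{q-1}.
$$

Averaging and using the convexity of $y^{2-q}$ proves the claim. ∎

*Proof of Theorem 2(c).* We have $I_q(\psi_m)\ge Z_m^{-q}I_q(j_m)$ and $\langle Z_m\rangle_{\rm I}=\rho/\rho_{BC}$. Equation (3) and two applications of Jensen's inequality give

$$
\overline{I_q}\ge\frac{\rho_{BC}}\rho\big\langle Z_m^{1-q}I_q(j_m)\big\rangle_{\rm I}\ge\Big(\frac{\rho_{BC}}\rho\Big)^q\exp\langle\ln I_q(j_m)\rangle_{\rm I}.
$$

Theorem 1(c) completes the proof. ∎

## S.V. Bounds on the quench dynamics

*Bloch representation.* Consider stationary fields with three components $A,B,C$, again with norm $\|f\|^2=\mathbb E|f(0)|^2$. Let $H_k=e^{-ik\cdot x}H_\delta e^{ik\cdot x}$ act on them, and let $\mathbf 1$ be the constant field $(1,0,0)$. Define

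$$
U_k(t)=e^{-iH_kt}\mathbf 1=\sum_ye^{ik\cdot y}a_t(y),
$$

where $a_t(y)$ has components $\langle0,\sigma|e^{-iH_\delta t}|y,A\rangle$ with $\sigma=A,B,C$. The sum converges rapidly because the hopping has finite range. We have $\|U_k\|=1$, and the NCS gives $U_0(t)=\mathbf 1$. By stationarity, $M_p$ is the time average of $\sum_y|y|^p\,\mathbb E|a_t(y)|^2$.

Let $\nu_k$ be the spectral measure of $H_k$ in the vector $\mathbf 1$, and let $\bar\nu_k$ be its average over $\delta$. Each moment of $\nu_k$ is a trigonometric polynomial in $k$. At torus momenta, it equals $\mathbb E\langle k|H_\delta^n|k\rangle$ for large $L$.

For $k\ne0$, the measure $\bar\nu_k$ is therefore the weak limit of $n_E(k_L)\,dE$ along torus momenta $k_L\to k$. Upper bounds on open sets pass to weak limits, so Eq. (S2) gives

$$
\bar\nu_k(|E|>\epsilon)\le\frac{2X\lambda_k}\epsilon,\qquad
\bar\nu_k(|E|<\epsilon)\le\frac{32XW^2\epsilon}{\lambda_k}\quad(\epsilon\le W).\tag{S7}
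$$

The first bound also holds trivially at $k=0$. Continuity of $\chi$ was not used.

*Dephasing of different momenta.* Let $[\,\cdot\,]$ denote the average over $t\in[0,T]$ and over $\delta$. We claim that for every $\eta>0$ there is a $\Gamma>1$ such that

$$
\big|[\langle U_k,U_{k'}\rangle]\big|\le\eta\qquad\text{whenever }|k'|\ge\Gamma\max(|k|,T^{-1/2}).\tag{S8}
$$

Let $Q$ be the spectral projector of $H_k$ on $|E|\le\epsilon$, and $Q'$ that of $H_{k'}$ on $|E|\ge2\epsilon$. Set

$$
Y=\frac1T\int_0^TQ\,e^{iH_kt}e^{-iH_{k'}t}Q'\,dt .
$$

The combination $H_kY-YH_{k'}$ is the integral of a time derivative, so its norm is at most $2/T$. As in the Davis–Kahan argument [17],

$$
2\epsilon\|Y\|\le\|YH_{k'}\|\le\epsilon\|Y\|+2/T,
$$

and hence $\|Y\|\le2/(\epsilon T)$. The remaining parts of the overlap are bounded by $\|(1-Q)\mathbf 1\|$ and $\|(1-Q')\mathbf 1\|$. For $2\epsilon\le W$, Eq. (S7) and the Cauchy–Schwarz inequality give

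$$
\big|[\langle U_k,U_{k'}\rangle]\big|\le\frac2{\epsilon T}+\Big(\frac{2X\lambda_k}\epsilon\Big)^{1/2}+\Big(\frac{64XW^2\epsilon}{\lambda_{k'}}\Big)^{1/2}.
$$

Choose $\epsilon$ to be a small multiple of $\lambda_{k'}$, so that the last term is at most $\eta/3$. A large $\Gamma$ then makes each of the other terms at most $\eta/3$. This proves Eq. (S8).

*Theorem 3(a), second moment.* Parseval's identity gives

$$
\int\chi M_2\,d\delta=\int\frac{d^2k}{(2\pi)^2}\big[\|\nabla_kU_k\|^2\big].
$$

Take $\eta=1/2$ in Eq. (S8). For every unit vector $v$ and every $r$ with $T^{-1/2}\le r\le1/\Gamma$,

$$
1\le\big[\|U_{\Gamma rv}-U_{rv}\|^2\big]\le\ln\Gamma\int_r^{\Gamma r}\big[\|\partial_sU_{sv}\|^2\big]\,s\,ds .
$$

Integrating over directions, the annulus $r\le|k|\le\Gamma r$ contributes at least $1/(2\pi\ln\Gamma)$. There are $\lfloor\ln T/(2\ln\Gamma)\rfloor$ such annuli with disjoint interiors. This proves the first bound in Eq. (7).

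*Theorem 3(a), higher moments.* Choose an integer $N$ with $2N+2>p$, and form the finite difference

$$
U^{(N)}=\sum_{l=0}^N(-1)^l\binom Nl U_{lk}=\sum_y(1-e^{ik\cdot y})^Na_t(y).
$$

For $p>2$ and small $k$, splitting the sum at $|y|=1/|k|$ gives

$$
\sum_{y\ne0}|1-e^{ik\cdot y}|^{2N}|y|^{-p}\le C|k|^{p-2}.
$$

By the Cauchy–Schwarz inequality,

$$
|\langle U_0,U^{(N)}\rangle|^2\le C|k|^{p-2}\sum_y|y|^p\,\mathbb E|a_t(y)|^2 .\tag{S9}
$$

Apply Eq. (S8) with $\eta=2^{-N-1}$ to the pairs of momenta $(0,lk)$, where $|k|=\Gamma T^{-1/2}$ and $T$ is large. The $l=0$ term equals one, so $|[\langle U_0,U^{(N)}\rangle]|\ge1/2$. Averaging Eq. (S9) proves the second bound in Eq. (7). ∎

*Theorem 3(b).* Suppose that one of the ratios tends to zero on a set of detunings of positive measure. By Egorov's theorem, it does so uniformly along integer $T$ on a bounded subset of positive measure. Taking $\chi$ uniform on this subset contradicts part (a). ∎

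*Theorem 3(c).* Fix $\delta$, and let $Q_0$ project onto $\ker H_\delta$. We adapt the dimension count of Ref. [18]. Almost surely $V_b\neq\delta$ on all bonds, so a zero mode obeys

$$
\nabla^\dagger(V-\delta)^{-1}\nabla\phi=0 .
$$

This five-point equation determines $\phi$ at the right neighbor of $x$ from the other four values. On an $\ell\times\ell$ box, $\phi$ is thus fixed by its values on the two leftmost columns and on the top and bottom rows.

The compression of $Q_0$ to the $A$ sites of the box therefore has rank, and hence trace, at most $4\ell$. By stationarity, $\ell^2\,\mathbb E\langle0,A|Q_0|0,A\rangle\le4\ell$ for every $\ell$, so this expectation vanishes. It equals the zone average of $\nu_k(\{0\})$. Thus $\nu_k(\{0\})=0$ for almost every $k$.

We can therefore choose arbitrarily small $k$ with $\nu_{lk}(\{0\})=0$ for $l=1,\dots,N$. The time average of $\langle U_0,U_{lk}\rangle$ tends to $\nu_{lk}(\{0\})$, so that of $\langle U_0,U^{(N)}\rangle$ tends to one. Equation (S9) gives

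$$
\liminf_{T\to\infty}M_p(T,\delta)\ge c\,|k|^{2-p}.
$$

Letting $k\to0$ completes the proof. ∎

## S.VI. Lorentzian disorder at fixed detuning

Let the $V_b$ be independent Lorentzian variables of half-width $\gamma$, and fix $\delta$. By Lloyd's identity [19], the averaged retarded resolvent is obtained by replacing $V$ with $-i\gamma$. For $k\neq0$, this gives

$$
n_E(k)=\frac1\pi\frac{\gamma\lambda_k}{|Ew-\lambda_k|^2},\qquad w=E+\delta+i\gamma .
$$

The modulus in the denominator is at least $\gamma|E|$ and at least $\gamma\lambda_k/|w|$. Bounds of the form (S2) and (S7) therefore hold. Furthermore, $\lambda_kn_E(k)\to\gamma/\pi$ when $E\to0$ and $\lambda_k/|E|\to\infty$. The averaged resolvent on a bond has modulus at most $1/\gamma$, so $\rho_{BC}\le2/(\pi\gamma)$.

These facts are the only input to the asymptotics of $\rho$ and to Theorems 2(a), 2(b), and 3(a). Those results consequently hold at every fixed detuning, with $\mu_\chi$ replaced by $\gamma/\pi$ and eigenstate averages defined for almost every $E$.
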